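\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\iprod}[1]{\langle #1\rangle}
\newcommand{\wass}{\mathcal{W}}
\newcommand{\fb}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}

\begin{document}

\title[Concentration without a Skorokhod map]{Concentration for reflected Brownian motions and their local times without a Skorokhod map}
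\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nondegenerate semimartingale reflected Brownian motion in an orthant, jointly with its boundary local times, satisfies the Quadratic Transportation Cost Inequality under the uniform metric. The same holds in any convex polyhedron under the Dai--Williams conditions, and with any bounded path-dependent drift. We also prove a Poincar\'e inequality and, for constant drift, Cheeger's isoperimetric inequality on path space. Earlier results for oblique reflection need a Lipschitz Skorokhod map, whereas ours cover equations that have no strong solution. In a planar wedge we show that Cheeger's inequality fails beyond the semimartingale threshold.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a probability measure on a Polish space. One says that $P$ has dimension-free Gaussian concentration if Lipschitz functions of $N$ independent samples from $P$ have Gaussian tails, with constants that do not depend on $N$. By the work of Marton \cite{M}, Talagrand \cite{T} and Gozlan \cite{G09}, this property is equivalent to the Quadratic Transportation Cost Inequality (QTCI)
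\begin{equation}\label{qtci}
\wass_2(P,Q)^2\le 2C\,H(Q\mid P)\quad\text{for all probability measures } Q.
\end{equation}
Here $\wass_2$ is the quadratic Wasserstein distance and $H$ is the relative entropy.

In this article $P$ is the joint law of an obliquely reflected Brownian motion in a polyhedron and of its local times on the faces, and paths are compared in the uniform metric. These processes are the heavy traffic limits of queueing networks, in which the local times record the idleness of the servers. They also describe the gaps in rank-based particle systems.

Pal \cite[Section 3.4]{P} obtained QTCI for such processes when the Skorokhod map, which sends the driving path to the reflected path, is Lipschitz. The inequality is then inherited from Wiener measure. Sufficient conditions for the Lipschitz property are given in \cite{HR,DI,DR}, but they cover only part of the natural class. In the orthant, the process exists exactly when the reflection matrix is completely-$\mathcal S$, and it is then unique in law \cite{RW,TW}. This is the class used for multiclass networks \cite{W98}. In it the Skorokhod problem can have several solutions \cite{BE}. Bass and Burdzy \cite{BB} have shown that, even in the quadrant, the stochastic equation may have no strong solution. We prove that QTCI nevertheless holds in the whole class.

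Two caveats are in order. First, our constants depend on the polyhedron and on the directions of reflection, and we do not compute them. Second, a Gaussian tail bound for a Lipschitz function of a \emph{single} path is much easier than QTCI. It follows from Lemma \ref{lem:osc} below and the criterion of \cite{DGW}. QTCI also implies a Poincar\'e inequality, and so it constrains the law at arbitrarily small scales. That is where the difficulty lies.

Let us review what else is known. The standard proof of QTCI on path space combines Girsanov's theorem with a coupling of two solutions driven by the same noise; see Feyel and \"Ust\"unel \cite{FU}, Djellout, Guillin and Wu \cite{DGW}, and \cite{P}. Normal reflection in a convex domain brings two such solutions closer. This is used by \"Ust\"unel \cite{U}, Pal and Sarantsev \cite{PSa}, and Boufoussi and Mouchtabih \cite{BM}. Normal reflection on manifolds with smooth boundary is treated by Wang \cite{Wa} and by Cheng, Thalmaier and Thompson \cite{CTT}. Pal and Shkolnikov \cite{PSh} improve the Lipschitz constant of \cite{P} for rank-based models. To our knowledge, neither QTCI nor a Poincar\'e inequality on path space was known for oblique reflection in the absence of a Lipschitz Skorokhod map.

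We now describe the model. Let
\[
G=\{x\in\rr^d:\ h_i(x)\ge 0,\ i=1,\dots,m\},\qquad h_i(x)=\iprod{n_i,x}-\beta_i,\quad \abs{n_i}=1,
\]
where $m\ge1$, the interior of $G$ is nonempty, and no constraint is redundant. Let $v_i$ be the direction of reflection on the $i$th face, and put $I(x)=\{i: h_i(x)=0\}$. The following are the conditions of Dai and Williams \cite{DW}. In the orthant they say that the matrix with columns $v_i$ is completely-$\mathcal S$.

\begin{asmp}\label{asmp}
For every $x\in\partial G$ there are a positive linear combination $v$ of $\{v_i: i\in I(x)\}$ and a positive linear combination $\eta$ of $\{n_i: i\in I(x)\}$ such that $\iprod{n_i,v}>0$ and $\iprod{\eta,v_i}>0$ for all $i\in I(x)$.
\end{asmp}

Our sample space is $\Omega=C([0,T],\rr^d\times\rr^m)$. A path is written $\omega=(z,\ell)$, and $\norm{\omega}=\sup_t\abs{\omega(t)}$, where $\abs{\omega(t)}=\max(\abs{z(t)},\abs{\ell(t)})$. For Lipschitz $f:\Omega\to\rr$ let
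\[
\abs{\nabla f}(\omega)=\limsup_{\omega'\to\omega}\frac{\abs{f(\omega')-f(\omega)}}{\norm{\omega'-\omega}}.
\]
Consider a weak solution of
\begin{equation}\label{sde}
Z(t)=x+W(t)+\int_0^t b(s,Z,L)\,ds+\sum_{i=1}^m v_iL_i(t),\qquad Z(t)\in G .
\end{equation}
Here $W$ is a Brownian motion with nondegenerate covariance $\Gamma$, and $b$ is bounded and progressively measurable. Each $L_i$ is continuous, adapted and nondecreasing, starts at zero, and increases only when $h_i(Z)=0$.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{asmp} holds. There is a constant $C$, depending only on $G$, $(v_i)$, $\Gamma$, $T$ and a bound on $\abs b$, such that for every $x\in G$ the law $P$ of $(Z,L)$ has the following properties.
\begin{enumerate}
\item[(i)] $P$ satisfies QTCI \eqref{qtci} on $(\Omega,\norm{\cdot})$.
\item[(ii)] $\Var_P(f)\le C\int\abs{\nabla f}^2dP$ for every Lipschitz $f$.
\item[(iii)] If $b$ is constant, then $\int\abs{f-m_f}\,dP\le \sqrt C\int\abs{\nabla f}\,dP$ for every Lipschitz $f$ with median $m_f$.
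\end{enumerate}
If $G$ is a cone and $b=0$, then $C$ can be taken proportional to $T$.
\end{thm}

Part (iii) is Cheeger's isoperimetric inequality, and the proof begins with a local form of it. Suppose that we want to show that a set of paths has a large boundary. We reveal a path from left to right, and at each time we complete it with a random continuation. The continuation consists of a copy of the process at a small scale $r$, followed by a path that avoids the corner. We stop when the completed path lies in the set with probability $1/2$. The boundary must then be visible either in the part that avoids the corner, which is handled by induction on the number of faces, or in the small copy. In the second case scaling gains a factor $1/r$, and we lose the probability of escaping from the corner. Assumption \ref{asmp} makes this probability at least of order $r^\alpha$ with $\alpha<1$, so the gain exceeds the loss.

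The article is organized as follows. Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:cone} carries out the above argument in a cone, and Section \ref{sec:global} deduces Theorem \ref{thm:main}. Section \ref{sec:appl} gives applications, and shows that in a planar wedge (iii) fails beyond the semimartingale threshold.

\section{Preliminaries}\label{sec:prelim}

A linear change of variables reduces us to $\Gamma=I$ and $\iprod{n_i,v_i}=1$, which we assume from now on. Unnumbered constants $c,C>0$ may change from line to line. We write $\chi(t)=\min(1,\max(t,0))$ and $h=\min_i h_i$. The unnormalized restriction of a measure $\mu$ to a set $E$ is $\mu|_E$, and $A^t$ is the open $t$-neighborhood of $A$.

\subsection{Transportation cost and the Poincar\'e inequality}

The next lemma is known in other settings; see \cite{J,Li}. We include a short proof for path space.

\begin{lemma}\label{lem:chi}
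Suppose that $\Var_P(f)\le C_P\int\abs{\nabla f}^2dP$ for all bounded Lipschitz $f$. Then $\wass_2(P,gP)^2\le 4C_P\Var_P(g)$ for every bounded probability density $g$.
\end{lemma}

\begin{proof}
For bounded Lipschitz $f$, let $f_t(\omega)=\inf_{w}\{f(w)+\norm{w-\omega}^2/2t\}$ and $f_0=f$. This is Lipschitz in $(t,\omega)$. For each $\omega$ one has $\partial_tf_t\le-\abs{\nabla f_t}^2/2$ for almost every $t$ \cite[Section 3]{AGS}. Put $g_t=g+(1-t)^2(1-g)$, so that $g_t\ge(1-t)^2$, and put $y_t^2=(1-t)^2\int\abs{\nabla f_t}^2dP$. For almost every $t\in(0,1)$,
\[
\frac{d}{dt}\int f_tg_t\,dP\le-\frac{y_t^2}{2}+2y_t\sqrt{C_P\Var_P(g)}\le 2C_P\Var_P(g).
\]
Integrate over $t$. By Kantorovich duality, the supremum over $f$ of $\int f_1g\,dP-\int f\,dP$ is $\wass_2(P,gP)^2/2$.
\end{proof}

\subsection{Reflected Brownian motion}

We rely on the following result, which is Theorem 1.3 of \cite{TW} for the orthant and Theorem 1.3 of \cite{DW} in general.

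\begin{thm}\label{thm:DW}
Let Assumption \ref{asmp} hold and let $b=0$. For every $x\in G$, equation \eqref{sde} has a weak solution. The law $P_x$ of $(Z,L)$ is unique and weakly continuous in $x$, and the strong Markov property holds.
\end{thm}

The law with drift $b$ is obtained from $P_x$ by Girsanov's theorem. Until Section \ref{sec:poincare} we take $b=0$. Note that $W=Z-Z(0)-\sum v_iL_i$ is then a bounded linear function of the path.

Let $P_{s,x}$ be the law of the path that stays at $(x,0)$ until time $s$ and then evolves according to $P_x$. It is weakly continuous in $(s,x)$. For $\omega=(z,\ell)$ define the concatenation
\[
(\omega\oplus_s w)(u)=\omega(u\wedge s)+w(u)-(z(s),0).
\]
Thus $w\mapsto\omega\oplus_sw$ is a translation of $\Omega$. Let $(\fb_t)$ be the natural filtration, augmented as usual. The strong Markov property says that, given $\fb_\sigma$, the path has the law of $\omega\oplus_\sigma w$ with $w\sim P_{\sigma,z(\sigma)}$. We call $w$ the part of the path after $\sigma$. Put $\osc(\omega;[s,t])=\sup_{s\le u\le t}\abs{\omega(u)-\omega(s)}$, and write $\osc(\omega)$ when $[s,t]$ is the whole time interval.

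If $G$ is a cone, we translate it so that all $\beta_i=0$. Uniqueness then gives Brownian scaling: if $X\sim P_{x/r}$, then $rX(\cdot/r^2)\sim P_x$. For a nonempty set $I$ of indices, let $\bar I$ consist of those $j$ for which $h_j$ vanishes on $\{x\in G:h_i(x)=0,\ i\in I\}$. In a cone,
\begin{equation}\label{closure}
\bar I=I(p)\ \text{ for some } p\in\partial G,\qquad h_j\le C\max_{i\in I}h_i\ \text{ on } G\ \text{ for } j\in\bar I.
\end{equation}
For the first claim take $p$ in the relative interior of that set. For the second, check $h_j\le C\sum_{i\in I}h_i$ on a finite set of generators of $G$.

Part (i) of the next lemma is the oscillation inequality of \cite{BE,DW}.

\begin{lemma}\label{lem:osc}
\begin{enumerate}
\item[(i)] In a cone, $\osc((Z,L);[s,t])\le C\osc(W;[s,t])$ for all $s<t$.
\item[(ii)] For general $G$ there is $\rho_1>0$ such that, for each $x\in G$, some $p\in\partial G$ satisfies $h_i(x)>\rho_1$ for all $i\notin I(p)$. Until $Z$ has moved a distance $\rho_1$, the law $P_x$ agrees with that of the process in the cone $G_p=\{h_i\ge0,\ i\in I(p)\}$.
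\item[(iii)] For general $G$ there is $c=c(T)>0$ with $\sup_{x}\int e^{c\osc(\omega)^2}dP_x<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $o>0$ bound the diameter of $W([s,t])$. We show that the left side is at most $Co$, by induction on the size of a set $I$ such that $L_i$ is constant on $[s,t]$ for $i\notin I$. This is clear for $I=\emptyset$. Let $C'$ work for smaller sets. Let $u$ be the first time at which $h_i(Z)\ge(C'+1)o$ for some $i\in I$, with $u=t$ if there is none. By induction that face is not hit after $u$, and the oscillation on $[u,t]$ is at most $C'o$. If $u>s$, take $\eta$ from Assumption \ref{asmp} for the set $\bar I$. By \eqref{closure}, $0\le\iprod{\eta,Z}\le Co$ on $[s,u]$. Hence $\sum_{i\in I}\iprod{\eta,v_i}(L_i(u)-L_i(s))\le Co$, which bounds the oscillation on $[s,u]$.

(ii) If the faces in a set $I$ have no common point, the linear program $\min_G\sum_{i\in I}h_i$ has a positive value. This gives $\rho_1$. The cones $G_p$ are finite in number and satisfy our hypotheses. The stopped process can be continued as a solution in $G_p$, so the last claim follows from uniqueness.

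(iii) Divide time at the successive moments when $W$ has moved by a small fixed distance. By (i), applied in the cones $G_p$, the path moves by at most $\rho_1/2$ on each piece. The durations $\tau$ are i.i.d.\ and $\ee e^{-\lambda\tau}\le Ce^{-c\sqrt\lambda}$. Thus $n$ pieces fit in $[0,T]$ with probability at most $e^{\lambda T}C^ne^{-cn\sqrt\lambda}$. Take $\sqrt\lambda=cn/2T$.
\end{proof}

\subsection{Cuts}

We shall express isoperimetry at a fixed resolution $\eps$.

\begin{defn}
An \emph{$\eps$-cut} is a partition of $\Omega$ into Borel sets $A,B,D$ such that $\norm{\omega-\omega'}\ge\eps$ for $\omega\in A$ and $\omega'\in B$. Given a cut, put $\dd(\omega,\omega')=0$ if both paths are in $A$ or both are in $B$, and $\dd(\omega,\omega')=1$ otherwise. For a measure $\mu$ of mass at most one let
\[
\Delta(\mu)=\iint\dd(\omega,\omega')\,\mu(d\omega)\mu(d\omega').
\]
\end{defn}

We use the following facts without comment. The function $\dd$ satisfies the triangle inequality. If $\mu\le C\nu$, then $\Delta(\mu)\le C^2\Delta(\nu)$. The preimage of an $\eps$-cut under an $M$-Lipschitz map is an $(\eps/M)$-cut. We have
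\[
\mu(B)\mu(B^c)\le\Delta(\mu)\le 2\mu(D)+2\min(\mu(A),\mu(B)).
\]
Finally, a probability measure with $\mu(A),\mu(B)\le1/2$ has $\Delta(\mu)\ge1/2$.

\begin{lemma}\label{lem:gauss}
Let $\gamma$ be Wiener measure on an interval of length at most $T$, and let $\cC$ be a closed convex set of paths. Let $\mu$ be the image of $\gamma|_\cC$, or of $\gamma(\cdot\mid\cC)$, under an $M$-Lipschitz map into $\Omega$. Then $\Delta(\mu)\le C(1+M/\eps)\mu(D)$ for every $\eps$-cut, where $C$ depends only on $T$.
\end{lemma}

\begin{proof}
It suffices to treat $\nu=\gamma(\cdot\mid\cC)$ itself. A probability measure with a log-concave density with respect to the standard Gaussian measure on $\rr^n$ satisfies the Gaussian isoperimetric inequality \cite{BL}. A polygonal approximation $W^n$ of Brownian motion is a $\sqrt T$-Lipschitz linear image of a standard Gaussian vector. So its law, reweighted by $\exp(-j\dist(W^n,\cC))$, satisfies
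\[
\nu(A^t)\ge\mathcal N\big(\mathcal N^{-1}(\nu(A))+t/\sqrt T\big),
\]
where $\mathcal N$ is the normal distribution function. This inequality passes to weak limits. Letting $n\to\infty$ and then $j\to\infty$, we obtain it for $\gamma(\cdot\mid\cC)$. Applied to the smaller of $A$ and $B$, it gives $\nu(D)\ge c(1\wedge\eps)\min(\nu(A),\nu(B))$.
\end{proof}

\section{Isoperimetry in a cone}\label{sec:cone}

Throughout this section $G$ is a cone and $T=2$. Fix $e\in\rr^d$ with $h(e)\ge2$, and put $K_0=\abs e+3$. For $0\le k\le m$ let
\[
V_k(\delta)=\{x\in G:\ h_i(x)<\delta\text{ for at most $k$ indices } i\}.
\]
Thus $V_0(\delta)=\{h\ge\delta\}$ and $V_m(\delta)=G$. Define the sets of paths
\begin{align*}
\cE_k(\delta,a,K)&=\{\osc(\omega)\le K,\ \ z(u)\in V_k(\delta)\text{ for all }u,\ \ h(z)\ge1\text{ on }[a,2]\},\\
\cU(K)&=\{\osc(\omega)\le K,\ \ h(z(2))\ge1\}.
\end{align*}
Let $\cE_k^+(\delta,a,K)$ be defined like $\cE_k(\delta,a,K)$, but with $h(z)\ge2$ on $[a,2]$.

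\begin{thm}\label{thm:cone}
The following statement holds for each $k=0,1,\dots,m$.
\begin{enumerate}
\item[$(A_k)$] For every $K$ there is $K'\ge K$ with this property. For all $\delta\in(0,1]$ and $a\in[1,2)$ there is $C$ such that
\[
\Delta\big(P_{s,x}|_{\cE_k(\delta,a,K)}\big)\le C(1+1/\eps)\,P_{s,x}\big(D\cap\cU(K')\big)
\]
for all $s\in[0,a]$, $x\in G$, $\eps>0$ and all $\eps$-cuts.
\end{enumerate}
\end{thm}

It is important for the induction that $K'$ does not depend on $\delta$ or $a$.

\subsection{Leaving the boundary}

\begin{lemma}\label{lem:enter}
Let $\delta,\tau\in(0,1]$. There is $c>0$ such that
\[
P_{t,x}\big(\cE_k^+(\delta/2,a,\abs e+1)\big)\ge c
\]
whenever $0\le k\le m$, $x\in V_k(\delta)$ and $t+\tau\le a\le2$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $f(h_i(Z))$, where $f(y)=\int_0^y(u\wedge\delta_1)\,du$. Since $\abs{f'}\le\delta_1$, Lemma \ref{lem:osc}(i) gives
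\[
\ee\int_0^1 1\{h_i(Z(u))<\delta_1\}\,du\le C\delta_1
\]
under every $P_x$. So there are $\delta_1,K_1>0$ such that, from any starting point and with probability at least $1/2$, the process reaches $\{h\ge\delta_1\}$ within time $1$ and with oscillation at most $K_1$.

Use this at a scale $\rho$ with $K_1\rho\le\delta/4$ and $\rho^2\le\tau/2$. Let $\sigma$ be the time at which $\{h\ge\delta_1\rho\}$ is reached. With a fixed positive probability, $W(\sigma+u)-W(\sigma)$ stays within $\min(\delta/4,\delta_1\rho/2)$ of $\min(2u/\tau,1)e$ for the remaining time. The process then stays in the interior after $\sigma$, and its path lies in the required set.
\end{proof}

The next lemma gives the exponent on which the whole proof depends. It uses the classical test function $\iprod{\eta,\cdot}$ of \cite{RW,TW}.

\begin{lemma}\label{lem:escape}
There are $\alpha\in(0,1)$, $\kappa\in(0,1/2]$ and $c>0$ such that
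\[
P_{t,y}\big(\cE^+_{k-1}(\kappa r,3/2,K_0-1)\big)\ge c\,r^\alpha
\]
whenever $2\le k\le m$, $r\in(0,1]$, $t\le5/4$, $y\in V_k(1)$ and $h(y)\ge r$.
\end{lemma}

\begin{proof}
Choose a set $I$ of $k$ indices with $h_i(y)\ge1$ for $i\notin I$. There are finitely many such sets, so constants may depend on $I$. If $\bar I\ne I$, then \eqref{closure} gives $y\in V_{k-1}(c)$, and Lemma \ref{lem:enter} applies directly.

Suppose that $\bar I=I$. Take $\eta=\sum_{i\in I}\lambda_in_i$ from Assumption \ref{asmp}, with $\lambda_i>0$ and $\sum\lambda_i=1$. Put $Y=\iprod{\eta,Z}=\sum_{i\in I}\lambda_ih_i(Z)$. Distinct faces of our cone have nonparallel normals. Since $k\ge2$, there are $i_0\in I$ and $w\in\rr^d$ with $\iprod{\eta,w}=0$ and $\iprod{n_{i_0},w}=-1$.

\emph{Step 1: $Y$ doubles with probability greater than $1/2$.} Let $\kappa_0<1/2$ be small and $K_2>1$ be large. Start at time $0$ from a point $x$ with $\iprod{\eta,x}=1$ and $h_i(x)>K_2$ for $i\notin I$. Let $\zeta$ be the first time at which $Y\in\{\kappa_0,2\}$, or the elapsed time equals $K_2$, or the oscillation equals $K_2$. As long as the oscillation is at most $K_2$,
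\[
Y=1+\iprod{\eta,W}+N,\qquad N=\sum_{i\in I}\iprod{\eta,v_i}L_i\ge0 .
\]
In particular $\zeta$ is at most the hitting time of $1$ by $\iprod{\eta,W}$. By Lemma \ref{lem:osc}(i), the probability $\pi$ that $Y(\zeta)\notin\{\kappa_0,2\}$ therefore tends to zero as $K_2\to\infty$, uniformly in $x$ and $\kappa_0$.

Consider the event that $\abs{W(u)-uMw}\le1/2$ for all $u\le1$. If $K_2$ is large in terms of $M$, then on this event the oscillation on $[0,1]$ is less than $K_2$. Hence $Y\ge1/2+N$ on $[0,1]$, and
\[
0\le h_{i_0}(Z(1))\le\lambda_{i_0}^{-1}-M+1/2+CN(1).
\]
Fix $M$ so large that this forces $N(1)\ge2$. Then, on this event, $\zeta<1$, $Y(\zeta)=2$ and $N(\zeta)\ge1/2$. So $\ee N(\zeta)\ge c_1$, where $c_1\in(0,1/2]$ does not depend on $x$, $\kappa_0$ or the large constant $K_2$. Optional stopping gives
\[
1+c_1\le\ee Y(\zeta)\le2P_x(Y(\zeta)=2)+\kappa_0+2\pi .
\]
Take $\kappa_0=c_1/4$, and take $K_2$ so large that $\pi\le c_1/8$. Then
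\[
P_x(Y(\zeta)=2)\ge\frac12+\frac{c_1}4=:2^{-\alpha},\qquad 0<\alpha<1.
\]

\emph{Step 2: iteration.} Put $\rho_0=1/(8K_2)$. From $y$, the process $Y$ starts at a level at least $r$. Apply Step 1, rescaled, until $Y\ge\rho_0$. This takes $n\ge0$ doublings, with $2^n\le1/r$. If they all succeed, their total oscillation is at most $2K_2\rho_0=1/4$ and their total duration is at most $1/8$. In particular $h_i(Z)\ge3/4>K_2\rho_0$ for $i\notin I$, so Step 1 applies each time. The probability of success is at least $2^{-n\alpha}\ge r^\alpha$.

During the doublings $\max_{i\in I}h_i(Z)\ge Y\ge\kappa_0r$, so $Z\in V_{k-1}(\kappa_0r)$. At their end $Z\in V_{k-1}(\rho_0)$. Lemma \ref{lem:enter} with $\delta=\rho_0$ and $\tau=1/8$ completes the proof.
\end{proof}

\subsection{Paths that meet at most one face}

Define a continuous weight and a family of probability measures by
\begin{equation}\label{mu}
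\psi(\omega)=\chi\big(K_0-\osc(\omega)\big)\,\chi\Big(\min_{[1,2]}h(z)-1\Big),\qquad \mu_x=\frac{\psi P_x}{\int\psi\,dP_x}.
\end{equation}
By Lemma \ref{lem:enter}, the denominator is bounded below on $G$. Hence $\mu_x$ is weakly continuous in $x$, it is carried by $\cE_m(1,1,K_0)$, and $\mu_x\le CP_x$.

On $\cE_0(\delta,2,K)$ the local times vanish, and $P_{s,x}$ is Wiener measure restricted to a convex set. Lemma \ref{lem:gauss} gives
\begin{equation}\label{interior}
\Delta\big(P_{s,x}|_{\cE_0(\delta,2,K)}\big)\le C(1+1/\eps)P_{s,x}(D\cap\cU(K)).
\end{equation}
This implies $(A_0)$.

\begin{lemma}\label{lem:one}
There are $K_3\ge 3K_0$ and $C$ such that, with $\Lambda=K_3+1$,
\[
\Delta(\mu_x)\le C(1+1/\eps)P_x(D\cap\cU(K_3))
\]
for all $x\in V_1(\Lambda)$ and all $\eps$-cuts.
\end{lemma}

\begin{proof}
Say $h_i(x)\ge\Lambda$ for $i\ne1$. Choose $C_0$ so that $\abs{W(u)}\le C_0\abs{\omega(u)-\omega(0)}$. Let $\cC$ be the convex set of driving paths with
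\[
\abs{W(u)}\le C_0K_0\ \text{ on }[0,1],\qquad\abs{W(u)-W(1)-2(u-1)n_1}\le1/2\ \text{ on }[1,2].
\]
By Lemma \ref{lem:osc}(i) we can choose $K_3\ge3K_0$, the same for all faces, so that $\osc(\omega)\le K_3$ on $\{W\in\cC\}$. On this event only the first face can be hit. Thus $L_1(t)=\max_{u\le t}(-h_1(x)-\iprod{n_1,W(u)})_+$, the path is a Lipschitz function of $W$, and it belongs to $\cU(K_3)$. By Lemma \ref{lem:gauss}, the measure $\lambda=P_x|_{\{W\in\cC\}}$ satisfies the inequality claimed for $\mu_x$.

Let $\omega\sim\mu_x$. Let $\omega'$ agree with $\omega$ on $[0,1]$, and then be driven by an independent Brownian motion conditioned on the second constraint in $\cC$. The law of $\omega'$ is at most $C\lambda$. Since $h(z(1))\ge1$, the parts of $\omega$ and $\omega'$ after time $1$ both lie in $\cE_0(1/2,2,2K_0)$. The law of the pair is at most a constant times the law of two $P_x$-paths that agree up to time $1$ and are conditionally independent afterwards. Applying \eqref{interior} conditionally on $\fb_1$, we get
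\[
\ee\,\dd(\omega,\omega')\le C(1+1/\eps)P_x(D\cap\cU(3K_0)).
\]
By the triangle inequality, $\Delta(\mu_x)\le2\ee\,\dd(\omega,\omega')+C\Delta(\lambda)$.
\end{proof}

We keep this value of $\Lambda$. For $K_*\ge K_0$, let $J_k(\eps,K_*)$ be the least $J$ such that
\[
\Delta(\mu_x)\le J\,P_x(D\cap\cU(K_*))\quad\text{for all }x\in V_k(\Lambda)\text{ and all $\eps$-cuts}.
\]
If there is none, put $J_k=\infty$; bounds containing it are then vacuous.

\subsection{Sweeping a path}

The following lemma is the main step. It is a stopping time relative of the canonical path method for Markov chains \cite{JS}.

\begin{lemma}\label{lem:sweep}
Let $0\le j<k\le m$ and assume $(A_j)$. For every $K\ge K_0$ there is $K^\sharp\ge K$ with the following property. Let $\delta\in(0,1]$, $a\in[1,2)$ and $K_*\ge K_0$. Put $a'=1+a/2$, and let $r>0$ satisfy
\begin{equation}\label{small}
r(K_*+\abs e+2)\le1/2,\qquad r\Lambda\le\delta,\qquad 6r^2\le a'-a .
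\end{equation}
Define
\[
p=\inf\Big\{P_{t,y}\big(\cE_j^+(\kappa r,a',K_0-1)\big):\ t\le\frac{a+a'}2,\ y\in V_k(\delta),\ h(y)\ge r\Big\}.
\]
Then $p>0$, and for all $s\le a$, $x\in G$ and all $\eps$-cuts,
\[
\Delta\big(P_{s,x}|_{\cE_k(\delta,a,K)}\big)\le\Big[\frac{C_1}{p}J_k\Big(\frac\eps r,K_*\Big)+C_2\Big(1+\frac1\eps\Big)\Big]P_{s,x}\big(D\cap\cU(K^\sharp)\big).
\]
The constants do not depend on $s$, $x$, $\eps$ or the cut, and $C_1$ does not depend on $r$.
\end{lemma}

\begin{proof}
Let $K''\ge2K$ be the constant that $(A_j)$ assigns to $2K$, and put $K^\sharp=K+K''+1$. Write $\cE'=\cE_j(\kappa r/2,a',2K)$. In this proof $C$ denotes constants independent of $r$, and $C_r$ denotes constants that may depend on it.

Let $h_{(j+1)}(x)$ be the $(j+1)$st smallest of the numbers $h_i(x)$, and put
\[
\varphi(\omega)=\chi\big(K_0-\osc(\omega)\big)\,\chi\Big(\min_{[a',2]}h(z)-1\Big)\,\chi\Big(\frac{2}{\kappa r}\min_{[0,2]}h_{(j+1)}(z)-1\Big).
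\]
On paths in $G$, this continuous function equals one on $\cE_j^+(\kappa r,a',K_0-1)$ and vanishes outside $\cE_j(\kappa r/2,a',K_0)$. Lemma \ref{lem:enter}, with $k=0$ and $\delta=r$, shows that $p>0$. It also shows that $\int\varphi\,dP_{t,y}>0$ whenever $t\le(a+a')/2$ and $h(y)\ge r$.

\emph{Step 1: the continuations.} Fix $s\le a$ and $x\in G$, and put $s_1=s+2r^2$, $s_2=s+3r^2$. Take three independent objects:
\begin{itemize}
\item a path $X$ with law $\mu_{x/r}$;
\item a standard Brownian bridge $\xi$ on $[0,1]$, conditioned on $\sup\abs\xi\le1/2$;
\item a pair $(y,X_2)$, where $y$ is uniform in the ball of radius $r$ about $x+re$ and, given $y$, the law of $X_2$ is proportional to $\varphi P_{s_2,y}$.
\end{itemize}
Write $\Xi=(\xi,y,X_2)$, and define a path $\Phi(X,\Xi)$ as follows. It is constant until $s$, and equals $rX((u-s)/r^2)$ for $u\in[s,s_1]$. Call its position at time $s_1$ the point $x_1$. On $[s_1,s_2]$ its local times are constant, and its position is the linear interpolation from $x_1$ to $y$ plus $r\xi((u-s_1)/r^2)$. After $s_2$ it has the increments of $X_2$.

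Let $\nu_{s,x}$ be the law of $\Phi(X,\Xi)$. By Theorem \ref{thm:DW} and the continuity of $\psi$ and $\varphi$, it is weakly continuous in $(s,x)$. For fixed $\Xi$, the same recipe defines $\Phi(X,\Xi)$ for every $X\in\Omega$, and this map is $r$-Lipschitz.

Now suppose that $x\in V_k(\delta)$. Since $h_i(y)\ge h_i(x)+r$ for all $i$, we have $\int\varphi\,dP_{s_2,y}\ge p$. Fix any $X\in\cU(K_*)$ that starts at $(x/r,0)$. Then $h(x_1)\ge r$, so the piece on $[s_1,s_2]$ stays in $\{h\ge r/2\}$, where the reflected process is a Brownian motion. As $\abs{y-x_1}\le r(K_*+\abs e+1)$, the density of $y$ is at most $C$ times the Gaussian transition density from $x_1$ in time $r^2$. By the Markov property at $s_2$,
\begin{equation}\label{dom}
\text{the law of the part of $\Phi(X,\Xi)$ after $s_1$ is at most }\ \frac Cp\,P_{s_1,x_1}|_{\cE'} .
\end{equation}
Here we used \eqref{small}, which also shows that $\osc(\Phi;[0,s_2])\le1/2$. By scaling and the Markov property at $s_1$,
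\begin{equation}\label{dom2}
\text{the image of }P_{x/r}|_{\cU(K_*)}\otimes\mathrm{law}(\Xi)\text{ under $\Phi$ is at most }\ \frac Cp\,P_{s,x}|_{\cU(K_0+1)}.
\end{equation}

\emph{Step 2: isoperimetry for the continuations.} We claim that, for $x\in V_k(\delta)$ and every $\eps$-cut,
\begin{equation}\label{nuiso}
\Delta(\nu_{s,x})\le M\,P_{s,x}\big(D\cap\cU(K''+1)\big),\qquad M=\frac CpJ_k\Big(\frac\eps r,K_*\Big)+C_r\Big(1+\frac1\eps\Big).
\end{equation}
Let $(X',\Xi')$ be an independent copy of $(X,\Xi)$. Then
\[
\Delta(\nu_{s,x})\le\ee\,\dd\big(\Phi(X,\Xi),\Phi(X',\Xi)\big)+\ee\,\dd\big(\Phi(X',\Xi),\Phi(X',\Xi')\big).
\]
In the first term, condition on $\Xi$. The preimage of the cut is an $(\eps/r)$-cut, and $x/r\in V_k(\Lambda)$. The definition of $J_k$, followed by \eqref{dom2}, bounds this term by $Cp^{-1}J_k(\eps/r,K_*)P_{s,x}(D\cap\cU(K_0+1))$.

In the second term, condition on $X'$, and let $\omega_1$ be the resulting path up to time $s_1$. By \eqref{dom} and $(A_j)$, the conditional expectation is at most
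\[
C_r(1+1/\eps)\,P_{s_1,x_1}\big(w\in\cU(K''):\ \omega_1\oplus_{s_1}w\in D\big).
\]
Integrating with respect to $\mu_{x/r}\le CP_{x/r}|_{\cU(K_0)}$ proves \eqref{nuiso}.

\emph{Step 3: the sweep.} Fix $s_0\le a$, $x_0\in G$ and an $\eps$-cut. Write $P=P_{s_0,x_0}$ and $\cE=\cE_k(\delta,a,K)$. Choose a Lipschitz function $F:\Omega\to[0,1]$ with $F=0$ on $A$ and $F=1$ on $B$. The process
\[
q_s(\omega)=\int F(\omega\oplus_sw)\,\nu_{s,z(s)}(dw),\qquad s_0\le s\le a,
\]
is continuous and adapted, and $q_{s_0}$ is deterministic. After exchanging $A$ with $B$ and $F$ with $1-F$ if necessary, we may assume that $q_{s_0}\le1/2$. Let $\sigma$ be the first time at which $q_s=1/2$, with $\sigma=\infty$ if there is none.

Consider the event $\{\sigma\le a,\ \osc(\omega;[0,\sigma])\le K,\ z(\sigma)\in V_k(\delta)\}$. It belongs to $\fb_\sigma$ and contains $\cE\cap\{\sigma\le a\}$. On this event pull the cut back by $w\mapsto\omega\oplus_\sigma w$. Both sides of the new cut have $\nu_{\sigma,z(\sigma)}$-measure at most $1/2$. So \eqref{nuiso} and the strong Markov property give $1/2\le M\,P(D\cap\cU(K^\sharp)\mid\fb_\sigma)$ there. Hence
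\begin{equation}\label{cross}
P(\cE\cap\{\sigma\le a\})\le2M\,P(D\cap\cU(K^\sharp)).
\end{equation}

Next consider $\{\sigma=\infty,\ \osc(\omega;[0,a])\le K,\ h(z(a))\ge1\}$. This event belongs to $\fb_a$ and contains $\cE\cap\{\sigma=\infty\}$. On it, put $x=z(a)$ and $\pi=P_{a,x}|_{\cE'}$, and let $(A',B',D')$ be the preimage of the cut under $w\mapsto\omega\oplus_aw$. A path drawn from $\nu_{a,x}$ stays in $\{h\ge1/2\}$ until time $a+3r^2$, and so it lies in $\cE'$. By \eqref{dom2}, $\nu_{a,x}\le C_r\pi$. Since $\nu_{a,x}(B')\le q_a<1/2$, the complement of $B'$ has $\pi$-measure at least $1/(2C_r)$. Therefore, by $(A_j)$,
\[
\pi(B')\le C_r\Delta(\pi)\le C_r(1+1/\eps)P_{a,x}(D'\cap\cU(K'')).
\]
The part after time $a$ of any path in $\cE$ lies in $\cE'$. Integrating, we obtain
\begin{equation}\label{nocross}
P(\cE\cap B\cap\{\sigma=\infty\})\le C_r(1+1/\eps)P(D\cap\cU(K^\sharp)).
\end{equation}
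Finally, $\Delta(P|_\cE)\le2P(\cE\cap B)+2P(\cE\cap D)$ and $\cE\subset\cU(K^\sharp)$. The lemma follows from \eqref{cross} and \eqref{nocross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We have $(A_0)$ by \eqref{interior}. For $k\ge1$ consider the statement
\begin{enumerate}
\item[$(B_k)$] There are $K_*$ and $C$ such that $J_k(\eps,K_*)\le C(1+1/\eps)$ for all $\eps>0$.
\end{enumerate}
Lemma \ref{lem:sweep}, with $j=0$ and any admissible $r$, shows that $(B_k)$ implies $(A_k)$. Lemma \ref{lem:one} is $(B_1)$. It remains to show that $(A_{k-1})$ implies $(B_k)$ for $k\ge2$.

Apply Lemma \ref{lem:sweep} with $j=k-1$, $K=K_0$ and $\delta=a=1$. Since $K^\sharp$ does not depend on $K_*$, we may take $K_*=K^\sharp$. Write $J(\eps)=J_k(\eps,K^\sharp)$. Lemma \ref{lem:escape} gives $p\ge cr^\alpha$. For $x\in V_k(\Lambda)$ we have $\mu_x\le CP_x|_{\cE_k(1,1,K_0)}$, because $\Lambda\ge K_0+1$. So, for all small $r$,
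\[
J(\eps)\le C_3\,r^{-\alpha}J(\eps/r)+C_r(1+1/\eps),
\]
with $C_3$ independent of $r$. As $\alpha<1$, we can fix $r$ with $C_3r^{1-\alpha}\le1/2$. Then $g(\eps)=\eps J(\eps)$ satisfies
\[
g(\eps)\le\tfrac12\,g(\eps/r)+C_r(1+2K_0),\qquad0<\eps\le2K_0 .
\]
If $\eps>2K_0$, then $\mu_x$ cannot charge both $A$ and $B$. In that case $\Delta(\mu_x)\le2\mu_x(D)$, so $J(\eps)\le C$. Thus $g$ is bounded on $(2K_0,2K_0/r]$. By iteration it is finite and bounded on $(0,2K_0]$. This proves $(B_k)$.
\end{proof}

\section{Concentration of reflected laws}\label{sec:global}

We return to a general polyhedron and a general horizon. Constants may now depend on $T$ and on the bound on $\abs b$, but never on the starting point.

\subsection{A family of continuations}

\begin{lemma}\label{lem:cont}
There are $K,c>0$ and probability measures $\bar\nu_{s,x}$ on $\Omega$, weakly continuous in $(s,x)\in[0,T]\times G$, with the following properties. Under $\bar\nu_{s,x}$ the path stays at $(x,0)$ until time $s$. If $F:\Omega\to[0,1]$ is Lipschitz and $\int F\,d\bar\nu_{s,x}=1/2$, then
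\[
\int_{\{\osc(\omega)\le K\}}\big(\abs{\nabla F}+1\{0<F<1\}\big)\,dP_{s,x}\ge c .
\]
\end{lemma}

\begin{proof}
Let $K_0$ now be the largest of the constants $K_0$ of the cones $G_p$. In each of these cones apply the last statement of Theorem \ref{thm:cone}, in which all faces are allowed, with $K=K_0$ and $a=1$. Let $K'$ be the largest resulting constant, and put $\rho_2=\rho_1/(K'+2)$.

For $\rho\le\rho_2$, let $\mu^\rho_x$ be the law on paths over $[0,2\rho^2]$ whose density with respect to $P_x$ is proportional to
\[
\chi\big(K_0-\osc(\omega)/\rho\big)\,\chi\Big(\min_{[\rho^2,2\rho^2]}h(z)/\rho-1\Big).
\]
Put $\cU_\rho=\{\osc(\omega)\le K'\rho,\ h(z(2\rho^2))\ge\rho\}$. Choose $p$ as in Lemma \ref{lem:osc}(ii). A path from $x$ with oscillation at most $K'\rho$ stays at distance at least $2\rho$ from the faces outside $I(p)$. Hence $\mu_x^\rho$ and $P_x|_{\cU_\rho}$ are the same for $G$ and for $G_p$. By scaling, Lemma \ref{lem:enter} and Theorem \ref{thm:cone},
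\begin{equation}\label{murho}
\mu^\rho_x\le CP_x|_{\cU_\rho},\qquad\Delta(\mu_x^\rho)\le C(1+\rho/\eps)P_x(D\cap\cU_\rho).
\end{equation}

For $s<T$ take $\rho=\min(\rho_2,\sqrt{(T-s)/2})$, and define $\bar\nu_{s,x}$ as follows. On $[s,s+2\rho^2]$ the path follows $\mu_x^\rho$. If time remains, the local times are then constant, and the position has the increments of an independent Brownian motion conditioned to move by at most $\rho/2$. Time remains only if $\rho=\rho_2$, so the conditioning event has probability bounded below. Let $\bar\nu_{T,x}$ be the point mass at the constant path; the claim is trivial for it. The family is weakly continuous, including at $s=T$, since the oscillation is at most $(K_0+1)\rho$.

The whole path is $1$-Lipschitz in each of its two pieces. If the first piece lies in $\cU_\rho$, the second stays in the interior of $G$. We resample one piece at a time, as in Step 2 of Lemma \ref{lem:sweep}, using \eqref{murho} for the first and Lemma \ref{lem:gauss} for the second. With $K=(K'+1)\rho_2$ and $\cU=\{\osc(\omega)\le K\}$, this gives
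\begin{equation}\label{nubar}
\bar\nu_{s,x}\le CP_{s,x}|_\cU,\qquad\Delta(\bar\nu_{s,x})\le C(1+1/\eps)P_{s,x}(D\cap\cU).
\end{equation}

We pass to functions by the co-area argument of \cite{BH}. Let $F_\eps(\omega)$ be the supremum of $F$ on the open $\eps$-ball about $\omega$. For each $t$, the sets $A=\{F>t\}$, $B=\{F_\eps\le t\}$ and $D=\{F\le t<F_\eps\}$ form an $\eps$-cut. Write $\bar\nu=\bar\nu_{s,x}$ and integrate \eqref{nubar} over $t\in(0,1)$:
\[
\Var_{\bar\nu}(F)\le\iint\abs{F(w)-F(w')}\,d\bar\nu\,d\bar\nu\le C(1+1/\eps)\int_\cU(F_\eps-F)\,dP_{s,x}.
\]
Since $(F_\eps-F)/\eps$ is bounded, letting $\eps\to0$ gives $\Var_{\bar\nu}(F)\le C\int_\cU\abs{\nabla F}\,dP_{s,x}$. If $\int F\,d\bar\nu=1/2$, then $1/4=\Var_{\bar\nu}(F)+\int F(1-F)\,d\bar\nu$. The lemma follows from the first bound in \eqref{nubar}.
\end{proof}

\subsection{The Cheeger and Poincar\'e inequalities}\label{sec:poincare}

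From now on $P$ is the law with drift $b$, and $\ee$ is its expectation. Thus $P=R_TP_x$, where $R_t=\exp(\int_0^t\iprod{b,dW}-\frac12\int_0^t\abs b^2du)$ and $W$ is the driving Brownian motion under $P_x$. Expectation under $P_x$ is written $\ee_x$.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Let $F:\Omega\to[0,1]$ be Lipschitz, and put $\Theta=\abs{\nabla F}+1\{0<F<1\}$. The process $q_s=\int F(\omega\oplus_sw)\,\bar\nu_{s,z(s)}(dw)$ is continuous and adapted. Its initial value is deterministic, and $q_T=F$. Let $\sigma$ be its hitting time of $1/2$. Then $\{\sigma\le T\}$ contains $\{F=1\}$ if $q_0\le1/2$, and it contains $\{F=0\}$ otherwise. By Lemma \ref{lem:cont}, on $\{\sigma\le T\}$,
\[
c\le\ee_x\big[\Theta\,1\{\osc(\omega;[\sigma,T])\le K\}\mid\fb_\sigma\big].
\]
Since $\ee_x[R_\sigma/R_T\mid\fb_\sigma]\le C$, the Cauchy--Schwarz inequality gives $c\le\ee[\Theta^2\mid\fb_\sigma]$ on this event. If $b$ is constant, then $R_T/R_\sigma\ge c$ whenever $\osc(\omega;[\sigma,T])\le K$, and we also get $c\le\ee[\Theta\mid\fb_\sigma]$. Thus, for $p=2$ in general and for $p=1$ when $b$ is constant,
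\begin{equation}\label{key}
\min\big(P(F=0),P(F=1)\big)\le C_4\,P(0<F<1)+C_4\,\ee\abs{\nabla F}^p .
\end{equation}

We finish by a truncation in the manner of Maz'ya. Let $f$ be bounded and Lipschitz, with median zero. For $t,\theta>0$, apply \eqref{key} to $F=\chi((f-t)/(\theta t))$. With $S_t=\{t\le f\le(1+\theta)t\}$ we get
\[
P\big(f\ge(1+\theta)t\big)\le C_4P(S_t)+C_4(\theta t)^{-p}\,\ee\big[\abs{\nabla f}^p;\,S_t\big].
\]
Integrating against $pt^{p-1}dt$ yields
\[
(1+\theta)^{-p}\,\ee f_+^p\le C_4\big(1-(1+\theta)^{-p}\big)\ee f_+^p+C_4\,p\,\theta^{-p}\log(1+\theta)\,\ee\abs{\nabla f}^p .
\]
For a small fixed $\theta$, the first term on the right is absorbed by the left side. The same applies to $-f$, so $\ee\abs f^p\le C\,\ee\abs{\nabla f}^p$. Truncation and monotone convergence extend this to unbounded $f$.
\end{proof}

\subsection{The transportation cost inequality}

Cattiaux and Guillin \cite{CG} approach QTCI from the Poincar\'e inequality by truncating the density. On the line, Gozlan \cite{G12} characterizes QTCI by the Poincar\'e inequality and a conditional tail bound. We follow the same plan, and truncate by stopping the density process.

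\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We first note that the martingale $\ee[g\mid\fb_t]$ has a continuous version for every integrable $g$. Under $P_x$, and for bounded Lipschitz $g$, such a version is $\int g(\omega\oplus_tw)P_{t,z(t)}(dw)$. Doob's maximal inequality extends the claim to integrable $g$. Under $P$, use $\ee[g\mid\fb_t]=\ee_x[gR_T\mid\fb_t]/R_t$.

Next, for a stopping time $\sigma\le T$ put $O_\sigma=\osc(\omega;[\sigma,T])$. Lemma \ref{lem:osc}(iii), the strong Markov property and the Cauchy--Schwarz inequality give
\begin{equation}\label{tails}
\ee\big[\exp(c_2O_\sigma^2)\mid\fb_\sigma\big]\le C
\end{equation}
for some $c_2>0$ independent of $\sigma$.

Let $Q=gP$, with $H=H(Q\mid P)<\infty$, and let $M_t=\ee[g\mid\fb_t]$. Let $\sigma$ be the minimum of $T$ and the hitting time of $2$ by $M$. Put $Q'=M_\sigma P$. Then $Q$ and $Q'$ agree on $\fb_\sigma$, and $H=H(Q\mid Q')+H(Q'\mid P)$. By continuity $M_\sigma\le2$. Since $u\log u-u+1\ge(u-1)^2/4$ on $[0,2]$, we have
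\[
\Var_P(M_\sigma)\le4H,\qquad Q'(\sigma<T)=2P(\sigma<T)\le2\Var_P(M_\sigma)\le8H .
\]
Part (ii) and Lemma \ref{lem:chi} now give $\wass_2(P,Q')^2\le CH$.

It remains to compare $Q$ with $Q'$. As $O_\sigma=0$ on $\{\sigma=T\}$, \eqref{tails} gives
\[
\int\exp(c_2O_\sigma^2)\,dQ'\le1+CQ'(\sigma<T)\le1+CH .
\]
In particular $\int O_\sigma^2\,dQ'\le CH$. By the variational formula for entropy,
\[
c_2\int O_\sigma^2\,dQ\le H(Q\mid Q')+\log\int\exp(c_2O_\sigma^2)\,dQ'\le CH .
\]
The pair $(\sigma,\omega(\cdot\wedge\sigma))$ has the same law under $Q$ and $Q'$. Couple the two measures so that these pairs coincide. Then
\[
\wass_2(Q,Q')^2\le2\int O_\sigma^2\,dQ+2\int O_\sigma^2\,dQ'\le CH ,
\]
and the triangle inequality proves (i). The last assertion of Theorem \ref{thm:main} follows from the case $T=1$ by Brownian scaling.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Concentration of local times}

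\begin{cor}\label{cor}
Let $X_n=(Z^n,L^n)$, $1\le n\le N$, be independent solutions of \eqref{sde} under Assumption \ref{asmp}. They may have different starting points, and different drifts with a common bound. Let $f:\Omega^N\to\rr$ be $1$-Lipschitz for the metric $(N^{-1}\sum_n\norm{\omega_n-\omega_n'}^2)^{1/2}$. Then, with $C$ as in Theorem \ref{thm:main},
\[
\mathbb P\big(\abs{f(X_1,\dots,X_N)-\ee f(X_1,\dots,X_N)}\ge r\big)\le2\exp\Big(-\frac{Nr^2}{2C}\Big),\qquad r>0 .
\]
\end{cor}

\begin{proof}
By tensorization \cite{T,L}, the product law satisfies QTCI with constant $C/N$ in this metric. The same inequality then holds for $\wass_1$, and the tail bound follows from the dual formulation of Bobkov and G\"otze \cite{BG}.
\end{proof}

One example is $f=\sup_t(N^{-1}\sum_n\abs{L^n(t)}^2)^{1/2}$. Another is the $\wass_2$ distance between the empirical measure of $N$ simulated paths and their common law. In particular, the corollary applies to the examples of \cite{BB}, in which the process is not an adapted function of its driving noise.

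Part (iii) of Theorem \ref{thm:main} has the usual formulation for sets \cite{BH}: for Borel $A$,
\begin{equation}\label{cheeger}
\liminf_{\eps\to0}\frac{P(A^\eps\setminus A)}{\eps}\ge C^{-1/2}\min\big(P(A),1-P(A)\big).
\end{equation}
For constant drift, it follows that the distribution function $\mathsf F$ of any $1$-Lipschitz functional, such as $\max_iL_i(T)$, satisfies $\mathsf F'\ge C^{-1/2}\min(\mathsf F,1-\mathsf F)$ almost everywhere.

\subsection{The threshold in a wedge}

Consider a planar wedge of angle $\xi\in(0,\pi)$. Let $\theta_1,\theta_2\in(-\pi/2,\pi/2)$ be the angles of reflection, measured from the inward normals and positive toward the corner. Put $\alpha_*=(\theta_1+\theta_2)/\xi$. Assumption \ref{asmp} is equivalent to $\alpha_*<1$.

Varadhan and Williams \cite{VW} construct, for every $\alpha_*<2$, a unique strong Markov reflected Brownian motion that spends zero time at the corner. They show that it reaches the corner almost surely if $\alpha_*>0$. It is a semimartingale exactly when $\alpha_*<1$ \cite{W85}. In that range the law of $Z$ satisfies \eqref{cheeger}, by Theorem \ref{thm:main} and projection. The threshold cannot be raised.

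\begin{prop}
Let $1<\alpha_*<2$, and start $Z$ at an interior point. For almost every sufficiently large $T$, the law of $Z$ on $C([0,T],\rr^2)$ does not satisfy \eqref{cheeger} with any finite $C$.
\end{prop}

\begin{proof}
We use the function $\phi=\rho^{\alpha_*}\cos(\alpha_*\theta-\theta_1)$ of \cite{VW}, written in polar coordinates. It is harmonic, it is comparable to $\rho^{\alpha_*}$, and its derivative in the direction of reflection vanishes on each side. The Laplacian of $\phi^{2/\alpha_*}$ is a positive multiple of $\phi^{2/\alpha_*-2}\abs{\nabla\phi}^2$, so it is bounded below by a positive constant.

Start from $y$ with $0<\phi(y)<1$, and let $\tau$ be the exit time of $\phi(Z)$ from $(0,1)$. Apply It\^o's formula away from the corner to $\phi$ and to $\phi^{2/\alpha_*}$, which is at most $\phi$ before $\tau$. We get $P_y(\phi(Z(\tau))=1)\le\phi(y)$ and $\ee_y\tau\le C\phi(y)$. Let $\tau_\eps$ be the hitting time of $\{\abs z\le\eps\}$. For fixed $T_1$ it follows that $\ee_y[\tau_0\wedge T_1]\le C\abs y^{\alpha_*}$.

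Let $A_T$ be the set of paths that visit the corner during $[0,T]$. Then $0<P(A_T)<1$ for large $T$, and $A_T^\eps\setminus A_T\subset\{\tau_\eps\le T<\tau_0\}$. By the strong Markov property at $\tau_\eps$, for small $\eps$,
\[
\int_0^{T_1}\frac{P(A_T^\eps\setminus A_T)}{\eps}\,dT\le C\eps^{\alpha_*-1}.
\]
By Fatou's lemma, the left side of \eqref{cheeger} vanishes for $A=A_T$ and almost every $T$.
\end{proof}

We do not know whether \eqref{cheeger} holds at $\alpha_*=1$, or whether QTCI persists for $1\le\alpha_*<2$. We also leave open whether the laws in Theorem \ref{thm:main} satisfy a logarithmic Sobolev inequality.

\end{document}
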